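\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bmsg}{\boldsymbol{m}}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Short Messages Cost a Factor of Three in Delay for Distributed
Kalman Filtering over Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed estimation, the nodes of a network track a common state
by exchanging one message with their neighbors per measurement. The
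best possible accuracy is obtained by relaying all measurements, which
requires messages whose size grows with the number of nodes, $N$. In
this work, we determine what is lost when the messages are short. We
show that for every undirected network and every linear Gaussian
state-space model of dimension $M$, there is a linear strategy with
messages of $O_\varepsilon(M\log^2(NM))$ numbers that performs within a
factor $1+\varepsilon$ of the optimal filter with unlimited messages
over links that are $3+\varepsilon$ times slower. The comparison holds
for the error covariance matrix at every node and every time. The
dynamics may be unstable and time-varying, and the measurement noise may
be correlated across the nodes. The factor three is exact: for any
smaller factor, there are networks with a scalar state on which linear
strategies need messages of size proportional to $N$, and nonlinear
strategies need proportionally many bits. When the noise is spatially
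independent, a factor of at least two remains necessary for linear
strategies. For a state that follows a random walk, the worst-case cost
of short messages in mean-square deviation is $10\log_{10}3\approx4.77$
dB.
\end{abstract}

\section{Introduction}
Networks that learn from streaming data face two constraints.
Information travels one link per time step, and each link carries only a
few numbers at a time. The first constraint puts a floor under the
estimation error at each node. The purpose of this paper is to find how
much the second one adds to it.

Two lines of work bear on this question. The first studies particular
strategies with short messages. Tu and Sayed \cite{Tu12} compared the
consensus and diffusion strategies. They showed that diffusion inherits
the stability of the individual nodes for every topology and, for
homogeneous nodes and suitable combination matrices, that
adapt-then-combine (ATC) diffusion has the lowest mean-square deviation
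(MSD) among the strategies compared. For general state-space models,
there are consensus and diffusion versions of the Kalman filter
\cite{Olfati07,Carli08,Cattivelli10}, as well as filters that are stable
under collective observability \cite{Battistelli14,Yan21}. These results
establish stability, evaluate the error of a given recursion, or recover
the centralized filter when many exchanges are allowed between
measurements. They do not say how far a strategy is from the best one.

The second line of work starts from the optimal estimator. With
unlimited messages, this is a Kalman filter in which each measurement is
delayed by the distance it must travel; see, e.g., \cite{Shi09}. On
trees with spatially independent noise, optimal fusion can be carried
out with short messages \cite{Grime94}. Cycles obstruct this approach
because the same data arrive along several routes. Correlated noise
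obstructs it as well, and has motivated protocols that share the raw
measurements \cite{Greiff22}. The unlimited-bandwidth filter was used as
a benchmark for networks with packet losses in \cite{Chiuso11}, and
averaging over balls was used as a benchmark for gossip in
\cite{Berthier20}. It is also known that nodes that exchange only their
Bayesian estimates of a changing state can aggregate information poorly
\cite{Dasaratha23}. To our knowledge, no strategy with short messages
has been shown to compete with the optimal estimator for general
dynamics over general networks.

We show that such a strategy always exists, provided the loss is
measured in \emph{delay}. With messages that exceed the dimension of the
state only by logarithmic factors, every node can match, to any
prescribed relative accuracy, the optimal estimator for the same network
with links slightly more than three times slower (Theorem
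\ref{thm_main}). The bound on the message size does not involve the
dynamics, the noise levels, or the mixing time of the network. In
contrast, below the factor three, relaying every measurement is optimal
in the worst case, up to a constant in the message size (Theorem
\ref{thm_three}). The lower bound uses spatially correlated noise. For
independent noise, we locate the threshold between two and three
(Theorem \ref{thm_two}).

The graph-theoretic way to serve all neighborhoods at once is to use the
sparse covers of \cite{Awerbuch90}. They enlarge distances by a factor
$O(\kappa)$ and place each node in $O(\kappa N^{1/\kappa})$ clusters, so
that a constant factor in delay comes with messages of polynomial size.
We avoid this trade-off through a statistical fact. If many
neighborhoods pass through one node, then most of their estimates are
redundant, because they all estimate the same $M$ unknowns. Lemma
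\ref{lem_select} makes this precise for all nodes simultaneously.

\section{Estimation Strategies and Their Benchmark}
Consider a connected undirected network with $N\geq2$ nodes. We write
$d(k,l)$ for the number of links on a shortest path between nodes $k$
and $l$, and $D$ for the diameter. All quantities are real, logarithms
are natural unless indicated, and $X\leq Y$ for symmetric matrices means
that $Y-X$ is nonnegative-definite.

\subsection{Data Model}
For $i\geq1$, an $M\times1$ state vector evolves and is observed by node
$k$ according to
\begin{equation}\label{eq_model}
 \bw_i=F_i\bw_{i-1}+\bq_i,\qquad \by_{k,i}=H_{k,i}\bw_i+\bv_{k,i}.
\end{equation}
The measurement $\by_{k,i}$ can have any size, including zero. We denote
by $\by_i$ and $\bv_i$ the vectors that stack the measurements and the
noises of all nodes.

\begin{assumption}\label{as_1}
The vectors $\bw_0,\bq_1,\bv_1,\bq_2,\bv_2,\ldots$ are independent,
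zero-mean, and Gaussian, with covariance matrices $\Pi_0\geq0$,
$Q_i\geq0$, and $R_i>0$.
\end{assumption}

\noindent The matrix $R_i$ need not be block diagonal, and no stability
or observability condition is imposed. The regression model of
\cite{Tu12}, with known regressors, corresponds to $F_i=I$ and $Q_i=0$.

\subsection{Single Time-Scale Strategies}
At time $i$, node $k$ observes $\by_{k,i}$ and receives the messages
that its neighbors sent at time $i-1$. It then forms an estimate
$\hat\bw_{k,i}$ and broadcasts one message to its neighbors. We measure
its performance by
\begin{equation}
 P_{k,i}\triangleq\E(\bw_i-\hat\bw_{k,i})(\bw_i-\hat\bw_{k,i})^T.
\end{equation}
A strategy is \emph{linear with message size $B$} if each message
consists of at most $B$ real numbers, and if all messages and estimates
are linear functions of what the node has observed and received. The
coefficients are deterministic and, like Kalman gains, may be computed
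beforehand from the model and the network. The consensus and
combine-then-adapt strategies of \cite{Tu12} are of this type with
$B=M$. So is ATC diffusion, once its combination step is assigned to the
next time instant.

\subsection{Optimal Estimation with Delayed Data}
For $\sigma\geq1$, we introduce the conditional covariance matrix
\begin{equation}\label{eq_bench}\boxed{
 P^{\sigma}_{k,i}\triangleq\Cov\left(\bw_i\,\middle|\,
 \by_{l,j}:\ 1\leq l\leq N,\ \ 1\leq j\leq i-\lfloor\sigma\,d(k,l)\rfloor
 \right)}
\end{equation}
and refer to $\sigma$ as the \emph{stretch}. Since $\by_{l,j}$ cannot
influence node $k$ before time $j+d(k,l)$, every strategy, linear or
not, satisfies $P_{k,i}\geq P^1_{k,i}$. Equality is attained when each
node relays each measurement once, as soon as it arrives. For scalar
measurements, this takes $B=N$. Likewise, $P^\sigma_{k,i}$ is the best
performance with unlimited messages when information travels $\sigma$
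times more slowly. When the dynamics are unstable, the error grows
exponentially with the delay, which is why we compare delays rather than
errors.

\section{Mean-Square Performance with Short Messages}
Our main result is the following.

\begin{thm}[Any stretch above three is achievable]\label{thm_main}
There is an absolute constant $C$ with the following property. For every
$\varepsilon\in(0,1]$, every network, and every model satisfying
Assumption \ref{as_1}, there is a linear strategy with message size
\begin{equation}\label{eq_B}
 B\leq C\,\varepsilon^{-6}\,M\log(2NM)\log(2D)
\end{equation}
such that
\begin{equation}\label{eq_main}\boxed{
 P_{k,i}\leq(1+\varepsilon)\,P^{3+\varepsilon}_{k,i}}
 \quad\text{for all nodes $k$ and all times $i\geq1$.}
\end{equation}
\end{thm}

Note that $P^\sigma_{k,i}$ is at most the error covariance of the
centralized predictor with horizon $\lfloor\sigma D\rfloor$. Therefore,
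if $\{F_i,Q_i\}$ are bounded and the centralized Kalman filter has
bounded error, then so does every node, whatever the topology. Result
(\ref{eq_main}) says more, since each measurement is delayed in
proportion to its own distance and not to the diameter. The proof uses
only second-order moments, so it also applies to non-Gaussian data when
the benchmark is the best linear estimator.

The remainder of this section constructs the strategy and proves the
theorem. Throughout, we set
\begin{equation}
 \sigma=3+\varepsilon,\qquad K=\lceil15/\varepsilon\rceil,\qquad\eta=1/K.
\end{equation}

\subsection{Selection of Statistics}
Any one linear combination of the data in a ball around node $k$ is
cheap to compute: each node of the ball passes one partial sum toward
$k$. The difficulty is that a node may belong to a large number of
balls. The next result selects only a few combinations per node. In its
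statement, $\cl X$ plays the role of the unknowns, $\cl B_k$ is the ball
around $k$, and $\cl Y_k$ is spanned by the data in that ball.

\begin{lem}[Selection of statistics]\label{lem_select}
Let $\cl X,\cl Y_1,\ldots,\cl Y_N$ be subspaces of a finite-dimensional
inner-product space, with $\dim\cl X\leq n$ and $\cl X\cap\cl Y_k=\{0\}$.
Let $\cl B_1,\ldots,\cl B_N$ be nonempty subsets of $\{1,\ldots,N\}$ and
let $0<\eta\leq1/5$. Then there are finite sets $\cl S_k\subset\cl Y_k$
such that
\begin{equation}\label{eq_load}
 \sum_{k:\,m\in\cl B_k}|\cl S_k|\leq\Lambda\triangleq
 8n\eta^{-4}\log(8N^2n)\quad\text{for every $m$,}
\end{equation}
and the subspaces $\cl V_m\triangleq\spn\bigcup_{k:\,m\in\cl B_k}\cl S_k$
satisfy
\begin{equation}\label{eq_witness}
 \min_{m\in\cl B_k}\dist(x,\cl V_m)\leq(1+4\eta)\dist(x,\cl Y_k)
 \quad\text{for every $k$ and every $x\in\cl X$.}
\end{equation}
\end{lem}
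\begin{proof}
See Appendix \ref{app_A}.
\end{proof}

For $n=1$, the lemma follows from Vitali's covering argument: examine
the balls from the most accurate to the least accurate, and keep a ball
if it is disjoint from those already kept. The factor three has the same
geometric origin as in that argument and in distance oracles
\cite{Thorup05}. For $n>1$, the balls cannot be ordered by accuracy, and
the minimizing node in (\ref{eq_witness}) depends on $x$. We use a
fixed-point argument to give each statistic the same leverage score at
all nodes that carry it, and then sample according to these scores.
Rescaling vectors to control their leverage scores appears in
\cite{Forster02,Cohen15}, and the sampling step follows
\cite{Spielman11}.

\subsection{Processing of One Block of Data}
Fix a block of time instants $(s,t]=\{s+1,\ldots,t\}$, with $s\geq0$,
and an integer radius $\rho\geq0$. We regard scalar random variables as
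vectors. Let $\cl W_j$ be the span of the entries of $\bw_j$, and let
$\cl E$ be the span of the entries of $\{\bq_j,\bv_j:s<j\leq t\}$. The
spaces $\cl W_s$ and $\cl E$ are independent. On their direct sum, we
use the inner product whose norm is
\begin{equation}\label{eq_norm}
 \|g+e\|_*^2\triangleq\lambda_s\,\E g^2+\E e^2\quad
 (g\in\cl W_s,\ e\in\cl E),\qquad
 \lambda_s\triangleq2(s+1)^2/\eta^2.
\end{equation}
The large weight $\lambda_s$ keeps the errors committed in different
blocks nearly uncorrelated. It has no cost in communication, because
$\Lambda$ does not depend on the inner product. We take
\begin{equation}
 \cl X=\cl W_s+\cl W_t,\qquad \cl B_k=\{l:d(k,l)\leq\rho\},
\end{equation}
and let $\cl Y_k$ be the span of the entries of
$\{\by_{l,j}:l\in\cl B_k,\ s<j\leq t\}$. By (\ref{eq_model}), these
spaces lie in $\cl W_s\oplus\cl E$. Since $R_j>0$, every nonzero element
of $\cl Y_k$ contains a nonzero noise term that is independent of the
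states. Hence $\cl X\cap\cl Y_k=\{0\}$, and Lemma \ref{lem_select}
applies with $n=2M$. From now on, $\Lambda$ refers to this value of $n$.

\begin{lem}[Three-phase procedure]\label{lem_block}
There is a linear procedure in which each node broadcasts at most
$\Lambda$ numbers at each of the times $t,\ldots,t+3\rho-1$, and after
which, at time $t+3\rho$, each node $k$ holds a vector $\bz_k$ with $2M$
entries in $\cl W_s\oplus\cl E$ such that
\begin{equation}\label{eq_summary}
 \dist_*(x,\spn\bz_k)\leq(1+4\eta)\dist_*(x,\cl Y_k)
 \quad\text{for all $x\in\cl X$.}
\end{equation}
\end{lem}
\begin{proof}
For each $k$, fix a shortest-path tree of $\cl B_k$ rooted at $k$. The
procedure has three phases of $\rho$ steps each.

\emph{Collect.} Each $a\in\cl S_k$ is a sum of terms, one for each node
of $\cl B_k$, that are known locally at time $t$. A node at depth
$j\geq1$ adds its term to the partial sums received from its children,
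and broadcasts the result at time $t+\rho-j$. Node $k$ knows $a$ at time
$t+\rho$.

\emph{Return.} The nodes at depth $j<\rho$ broadcast $a$ at time
$t+\rho+j$. At time $t+2\rho$, every node $m$ knows all variables in
$\cl V_m$. By (\ref{eq_load}), these two phases use at most $\Lambda$
numbers per node and step.

\emph{Diffuse.} Node $m$ forms $\bz_m^{(0)}$ by projecting the $2M$
entries of $\bw_s$ and $\bw_t$ onto $\cl V_m$, in the inner product
(\ref{eq_norm}). For $j=0,\ldots,\rho-1$, it broadcasts $\bz_m^{(j)}$,
and then forms $\bz_m^{(j+1)}$ by projecting the same $2M$ entries onto
the span of its own and its neighbors' vectors $\bz_l^{(j)}$. Each
projection is a linear combination of known variables with deterministic
coefficients. This phase uses $2M\leq\Lambda$ numbers per step.

Projection is linear, so for every $x\in\cl X$ we have
$\dist_*(x,\spn\bz_m^{(0)})=\dist_*(x,\cl V_m)$ and
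\begin{equation}
 \dist_*(x,\spn\bz_m^{(j+1)})\leq
 \min_{l:\,d(m,l)\leq1}\dist_*(x,\spn\bz_l^{(j)}).
\end{equation}
It follows that $\bz_k\triangleq\bz_k^{(\rho)}$ satisfies
$\dist_*(x,\spn\bz_k)\leq\min_{m\in\cl B_k}\dist_*(x,\cl V_m)$, and
(\ref{eq_witness}) gives (\ref{eq_summary}).
\end{proof}

We call $\bz_k$ the \emph{summary} of the block at radius $\rho$. The
third phase is the classical exchange of conditional means
\cite{Borkar82}. Describing a block of data through the states at its
two ends is the device behind parallel-in-time Kalman filtering
\cite{Sarkka21}.

\subsection{Scheduling of the Blocks}
Recent data are needed from small balls and old data from large ones.
We therefore let the length of a block grow with its age, as is done for
sliding windows in \cite{Datar02}. Let $L_{\max}$ be the smallest power
of two with $L_{\max}\geq D$. A \emph{dyadic block} is a block $(s,s+L]$
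with $L\in\{1,2,4,\ldots,L_{\max}\}$ and $s$ a nonnegative multiple of
$L$. The strategy runs the procedure of Lemma \ref{lem_block} for every
dyadic block and for each radius $\rho\in\{0,L,2L,\ldots,KL\}$.

For given $L$ and $\rho=hL$, at most $3h$ of these procedures transmit
at any one time. Summing over $h\leq K$ and over $L$, we get
\begin{equation}
 B\leq3K^2\Lambda\log_2(4D),
\end{equation}
which establishes (\ref{eq_B}).

\begin{lem}[Timely coverage]\label{lem_cover}
For every $i\geq1$, the interval $(0,i]$ can be partitioned into dyadic
blocks, and each block $(s,t]$ can be assigned one of its radii $\rho$,
so that $t+3\rho\leq i$ and
\begin{equation}\label{eq_cover}
 j\in(s,t]\ \text{ and }\ j\leq i-\lfloor\sigma d(k,l)\rfloor
 \quad\Longrightarrow\quad d(k,l)\leq\rho.
\end{equation}
\end{lem}
\begin{proof}
Call a dyadic block $(s,t]\subset(0,i]$ of length $L$ \emph{ripe} if
$L=1$ or $i-t\geq KL$. The maximal ripe blocks partition $(0,i]$. To
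such a block, assign
\begin{equation}
 \rho=L\cdot\min\left\{K,\ \left\lfloor\frac{i-t}{3L}\right\rfloor\right\},
\end{equation}
so that $t+3\rho\leq i$. If $L<L_{\max}$, the parent block, which ends
no later than $t+L$, is not ripe, and thus $i-t<(2K+1)L\leq3KL$. The
floor can therefore exceed $K$ only when $L=L_{\max}$. In that case,
$\rho\geq D$ and (\ref{eq_cover}) holds.

Otherwise, $\rho=L\lfloor(i-t)/(3L)\rfloor$. Let $j$ and $d=d(k,l)$ be
as in (\ref{eq_cover}). If $L=1$, then
$3d\leq\lfloor\sigma d\rfloor\leq i-t$, so $d\leq\rho$. If $L\geq2$,
then $\sigma d<i-j+1\leq i-t+L$ and
$\varepsilon(i-t)\geq15L\geq3(1+\sigma)L$. Consequently,
\[
 d<\frac{i-t+L}{\sigma}\leq\frac{i-t}{3}-L<\rho.\qedhere
\]
\end{proof}

At time $i$, node $k$ holds the summaries of all blocks in this
partition, at their assigned radii. Its estimate $\hat\bw_{k,i}$ is the
conditional mean of $\bw_i$ given these summaries, which is a linear
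function of them.

\subsection{Error Covariance}
It remains to verify (\ref{eq_main}). The point is that the factor
$1+4\eta$ is paid only once, however many blocks there are.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix $k$, $i$, and $c\in\mathbb{R}^M$. Let $0=t_0<t_1<\cdots<t_J=i$ be
the partition from Lemma \ref{lem_cover}. We mark the objects that
belong to the block $(t_{j-1},t_j]$ by a superscript $j$, and write
$\|x\|^2=\E x^2$. By (\ref{eq_cover}), the conditional mean of $c^T\bw_i$
given the data in (\ref{eq_bench}) has the form $\sum_jf_j$ with
$f_j\in\cl Y_k^j$.

Set $x_J=c^T\bw_i$. For $j=J,\ldots,1$, define $x_{j-1}$ and $e_j$ by
the decomposition
\begin{equation}\label{eq_dec}
 x_j-f_j=x_{j-1}+e_j,\qquad x_{j-1}\in\cl W_{t_{j-1}},\quad e_j\in\cl E^j.
\end{equation}
Summing over $j$ gives $c^T\bw_i-\sum_jf_j=x_0+\sum_je_j$. The spaces
$\cl W_0,\cl E^1,\ldots,\cl E^J$ are independent, so that
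\begin{equation}
 \beta^2\triangleq c^TP^\sigma_{k,i}\,c=\|x_0\|^2+\sum_j\|e_j\|^2.
\end{equation}
Now $x_j-x_{j-1}$ belongs to $\cl X^j$ and, by (\ref{eq_dec}), its
distance from $\cl Y_k^j$ in the norm (\ref{eq_norm}) is at most
$\|e_j\|$. By Lemma \ref{lem_block}, there is an $f_j'\in\spn\bz_k^j$
such that
\begin{equation}\label{eq_dec2}
 x_j-x_{j-1}-f_j'=g_j+e_j',\qquad
 \lambda_{t_{j-1}}\|g_j\|^2+\|e_j'\|^2\leq(1+4\eta)^2\|e_j\|^2,
\end{equation}
with $g_j\in\cl W_{t_{j-1}}$ and $e_j'\in\cl E^j$. Summing again,
\begin{equation}
 c^T\bw_i-\sum_jf_j'=\Big(x_0+\sum_je_j'\Big)+\sum_jg_j.
\end{equation}
By independence and (\ref{eq_dec2}), the term in parentheses has norm at
most $(1+4\eta)\beta$. Since $\sum_{s\geq0}1/\lambda_s<\eta^2$, the
Cauchy-Schwarz inequality gives $\sum_j\|g_j\|\leq\eta(1+4\eta)\beta$.
The conditional mean $c^T\hat\bw_{k,i}$ is at least as accurate as
$\sum_jf_j'$, and therefore
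\begin{equation}
 c^TP_{k,i}\,c\leq(1+\eta)^2(1+4\eta)^2\beta^2
 \leq e^{2\varepsilon/3}\beta^2\leq(1+\varepsilon)\beta^2.
\end{equation}
Since $c$ is arbitrary, we arrive at (\ref{eq_main}).
\end{proof}

\section{Comparison with the Best Possible Strategies}
In the previous section, the factor three arose from the three phases of
one particular procedure. We now show that it belongs to the problem.

\subsection{Necessity of the Factor Three}
\begin{thm}[No stretch below three is achievable]\label{thm_three}
Let $1\leq\sigma<3$ and $\Gamma\geq1$. There are a constant $c>0$ and
arbitrarily large tree networks, each with a time-invariant model in
which $M=1$ and every node takes at most one scalar measurement per
step, with the following property. For every linear strategy with
$B\leq cN$, and for every strategy, linear or not, whose messages
consist of $\lfloor cN\rfloor$ bits,
\begin{equation}
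 \max_k\ P_{k,i}/P^\sigma_{k,i}>\Gamma
 \quad\text{for all sufficiently large $i$.}
\end{equation}
\end{thm}
\begin{proof}
See Appendix \ref{app_B}.
\end{proof}

Some restriction on nonlinear messages is unavoidable, since one real
number can encode arbitrarily many others. For scalar states and
measurements, Theorems \ref{thm_main} and \ref{thm_three} show that the
worst-case message size drops from order $N$ to order at most $\log^2N$
as the stretch crosses three. Appendix \ref{app_B} also shows that
two-way links are essential: over directed networks, the conclusion of
Theorem \ref{thm_three} holds for every $\sigma$.

\subsection{Spatially Independent Noise}
The networks in Theorem \ref{thm_three} have correlated noise. When the
noises are independent, as assumed in \cite{Tu12}, some stretch is still
needed because of double counting.

\begin{thm}[Independent noise]\label{thm_two}
Let $1\leq\sigma<2$. There are a constant $c>0$ and arbitrarily large
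networks, each with a constant scalar state and independent scalar
measurement noises, on which every linear strategy with $B\leq cN^{1/4}$
has $P_{k,i}\geq\frac{49}{48}P^\sigma_{k,i}$ for some $k$ and $i$.
\end{thm}
\begin{proof}
See Appendix \ref{app_C}.
\end{proof}

Table \ref{tab_1} collects the three results.

\begin{table}[ht]
\centering
\caption{{\rm Worst-case message size that linear strategies need to
ensure $P_{k,i}\leq(1+\varepsilon)P^\sigma_{k,i}$, for scalar states and
measurements, with $\sigma$ and a small $\varepsilon>0$ fixed.}}
\label{tab_1}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline & $1\leq\sigma<2$ & $2\leq\sigma<3$ & $\sigma>3$\\
\hline\hline \textbf{General noise} & $\Theta(N)$ & $\Theta(N)$ &
 $O(\log^2N)$\\
\hline \textbf{Spatially independent noise} & $\Omega(N^{1/4})$ & open &
 $O(\log^2N)$\\
\hline
\end{tabular}
\end{table}

\subsection{Example: Random-Walk Model}
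For the usual tracking model of adaptive filtering, delay translates
directly into MSD. Let $F_i=I$, and let $H_{k,i}=H_k$, $Q_i=Q$, and
$R_i=R$ be constant, with $\Pi_0\geq Q$. Define
\begin{equation}
 {\rm MSD}_k\triangleq\limsup_{i\to\infty}\Tr P_{k,i},\qquad
 {\rm MSD}^\circ_k\triangleq\limsup_{i\to\infty}\Tr P^1_{k,i}.
\end{equation}
The second quantity is the lowest MSD that node $k$ can reach with
unlimited messages over the original links.

\begin{thm}[Cost of short messages in MSD]\label{thm_msd}
For the random-walk model, the strategy of Theorem \ref{thm_main}
satisfies
\begin{equation}\label{eq_msd}\boxed{
 {\rm MSD}_k\leq(1+\varepsilon)(3+\varepsilon)\,{\rm MSD}^\circ_k}
 \quad\text{for all $k$.}
\end{equation}
Conversely, for every $\gamma<3$, there are $c>0$ and arbitrarily large
networks with a scalar random-walk model on which every linear strategy
with $B\leq cN$ has ${\rm MSD}_k>\gamma\,{\rm MSD}_k^\circ$ at some
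node.
\end{thm}
\begin{proof}
See Appendix \ref{app_D}.
\end{proof}

\section{Concluding Remarks}
We compared strategies that exchange short messages with the optimal
strategy that exchanges everything. For all linear Gaussian models over
all undirected networks, the difference amounts to at most a factor
$3+\varepsilon$ in delay and $1+\varepsilon$ in error covariance, and
the number three cannot be reduced.

The results describe what communication permits. Unlike diffusion LMS,
the strategy of Theorem \ref{thm_main} uses knowledge of the model and
the topology. Its messages are unquantized, and its coefficients come
from a fixed point that we have not shown how to compute efficiently. It
also remains open whether the logarithmic factors in (\ref{eq_B}) can be
removed, and where the threshold lies in $[2,3]$ for spatially
independent noise.

\appendices
\section{Proof of Lemma \ref{lem_select}}\label{app_A}
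We may assume $\cl X\neq\{0\}$. All vectors below lie in the span of
$\cl X$ and its orthogonal projections onto the $\cl Y_k$. This span has
dimension $n_0\leq(N+1)n\leq2Nn$, and we identify it isometrically with
$\mathbb{R}^{n_0}$.

Since $\cl X\cap\cl Y_k=\{0\}$, the set
$\{x\in\cl X:\dist(x,\cl Y_k)=1\}$ is compact. Choose a finite
$\eta$-net inside it; the size of the net will play no role. Index the
points of all $N$ nets by $\alpha$, and let $k(\alpha)$ be the node to
whose net $x_\alpha$ belongs. Write
\begin{equation}
 x_\alpha=a_\alpha+e_\alpha,\qquad\|e_\alpha\|=1,
\end{equation}
where $a_\alpha$ is the projection of $x_\alpha$ onto
$\cl Y_{k(\alpha)}$. We write $\alpha\sim m$ when $m\in\cl B_{k(\alpha)}$.

\emph{Step 1: A fixed point.} Given weights
$\theta_{\alpha,m}\in[0,\eta^{-2}]$, one for each pair $\alpha\sim m$,
define
\begin{equation}
 G_m=I+\sum_{\alpha\sim m}\theta_{\alpha,m}\,a_\alpha a_\alpha^T,\qquad
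 \|x\|_m^2=x^TG_m^{-1}x\leq\|x\|^2.
\end{equation}
Let $\chi$ be the continuous function that equals $0$ on $[0,1+\eta]$,
equals $1$ on $[1+2\eta,\infty)$, and is linear in between. Set
\begin{equation}
 p_\alpha=\chi\Big(\min_{m:\,\alpha\sim m}\|x_\alpha\|_m\Big),\qquad
 \theta'_{\alpha,m}=\frac{p_\alpha}{\max\{\|a_\alpha\|_m^2,\eta^2\}}.
\end{equation}
The map $\theta\mapsto\theta'$ is continuous and sends a
finite-dimensional cube into itself. By Brouwer's theorem, it has a
fixed point, which we use from now on.

If $p_\alpha>0$, then $\|x_\alpha\|_m>1+\eta$ for all $m$ with
$\alpha\sim m$, and hence
$\|a_\alpha\|_m\geq\|x_\alpha\|_m-\|e_\alpha\|>\eta$. If $p_\alpha=0$,
then $\theta_{\alpha,m}=0$. In both cases,
\begin{equation}\label{eq_lev}
 \theta_{\alpha,m}\|a_\alpha\|_m^2=p_\alpha
 \quad\text{whenever $\alpha\sim m$.}
\end{equation}
Because $G_m\geq I+\theta_{\alpha,m}a_\alpha a_\alpha^T$, the left side
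of (\ref{eq_lev}) is at most
$\theta_{\alpha,m}\|a_\alpha\|^2/(1+\theta_{\alpha,m}\|a_\alpha\|^2)<1$.
Thus $p_\alpha<1$, which means that
$\min_{m:\,\alpha\sim m}\|x_\alpha\|_m<1+2\eta$ for every $\alpha$. By
the net property and homogeneity,
\begin{equation}\label{eq_frac}
 \min_{m\in\cl B_k}\|x\|_m\leq(1+3\eta)\dist(x,\cl Y_k)
 \quad\text{for all $k$ and all $x\in\cl X$.}
\end{equation}

\emph{Step 2: The total weight at a node.} Fix $m$ and let
$\Theta=\sum_{\alpha\sim m}\theta_{\alpha,m}$. Let $X$, $A$, and $E$ be
the matrices whose columns, indexed by $\alpha\sim m$, are obtained by
applying $\sqrt{\theta_{\alpha,m}}\,G_m^{-1/2}$ to $x_\alpha$,
$a_\alpha$, and $e_\alpha$, respectively. Then $X=A+E$ and
\begin{equation}
 AA^T=I-G_m^{-1}\leq I,\qquad\|E\|_F\leq\sqrt\Theta,\qquad
 \|X\|_F\geq(1+\eta)\sqrt\Theta,
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. The last inequality holds
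because $\theta_{\alpha,m}>0$ implies $p_\alpha>0$. Let $T$ be the
orthogonal projector onto $G_m^{-1/2}\cl X$. Its rank is at most $n$, so
$\|TA\|_F^2\leq n$. Since $X=TX=TA+TE$, we obtain
$(1+\eta)\sqrt\Theta\leq\sqrt n+\sqrt\Theta$, that is,
$\Theta\leq n/\eta^2$. Moreover, $(I-T)A=-(I-T)E$. Using (\ref{eq_lev}),
we conclude that
\begin{equation}\label{eq_total}
 \sum_{\alpha\sim m}p_\alpha=\|A\|_F^2
 =\|TA\|_F^2+\|(I-T)E\|_F^2\leq n+\Theta\leq2n/\eta^2.
\end{equation}

\emph{Step 3: Sampling.} Let $\kappa=2\eta^{-2}\log(8N^2n)$. Keep each
index $\alpha$ independently with probability
$\pi_\alpha=\min\{1,\kappa p_\alpha\}$, and let $\cl S_k$ consist of the
kept $a_\alpha$ with $k(\alpha)=k$. By (\ref{eq_total}), the expected
number of kept indices $\alpha\sim m$ is at most $\Lambda/2$. By the
scalar Chernoff bound, (\ref{eq_load}) fails at $m$ with probability at
most $e^{-\Lambda/6}\leq1/(4N)$.

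We next use the matrix Chernoff bound \cite{Tropp12}: if $Z_1,Z_2,\ldots$
are finitely many independent nonnegative-definite $n_0\times n_0$
matrices with $Z_j\leq I/\kappa$ and $\sum_j\E Z_j=I$, then
$\sum_jZ_j\geq(1-\eta)I$ except with probability at most
$n_0e^{-\kappa\eta^2/2}$. Consider
\begin{equation}
 \widehat G_m=I+\sum_{\alpha\sim m,\ \alpha\text{ kept}}
 \frac{\theta_{\alpha,m}}{\pi_\alpha}\,a_\alpha a_\alpha^T.
\end{equation}
The matrix $G_m^{-1/2}\widehat G_mG_m^{-1/2}$ has mean $I$. By
(\ref{eq_lev}), each of its terms with $0<\pi_\alpha<1$ has norm at most
$p_\alpha/\pi_\alpha=1/\kappa$. The other terms are deterministic and
nonnegative-definite, and can be split into pieces of norm at most
$1/\kappa$. Hence $\widehat G_m\geq(1-\eta)G_m$ except with probability
at most $n_0/(8N^2n)\leq1/(4N)$.

By the union bound, there is an outcome for which both this inequality
and (\ref{eq_load}) hold for all $m$. The matrix $\widehat G_m$ maps
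$\cl V_m$ into itself and acts as the identity on $\cl V_m^\perp$, so
that
\begin{equation}
 \dist(x,\cl V_m)^2\leq x^T\widehat G_m^{-1}x\leq\|x\|_m^2/(1-\eta).
\end{equation}
Together with (\ref{eq_frac}), this gives (\ref{eq_witness}), since
$(1+3\eta)^2\leq(1-\eta)(1+4\eta)^2$ for $\eta\leq1/5$.

\section{Proof of Theorem \ref{thm_three}}\label{app_B}
\emph{The network.} Fix an integer $r\geq1$ and $\delta\in(0,1/2]$. A
hub has $n$ leaves, called near sensors. In addition, $n$ otherwise
disjoint paths of length $2r$ start at the hub. Path $b$ ends at far
sensor $b$, and we denote its midpoint by $k_b$. Thus $N=1+n(2r+1)$.

The state obeys $\bw_i=f\bw_{i-1}+\bq_i$ with $\Pi_0=Q=1$. Near sensor
$b$ observes $\bw_i+\bv_{b,i}$, far sensor $b$ observes
$\bw_i+\bv'_{b,i}$, and the other nodes observe nothing. The pairs
$(\bv_{b,i},\bv'_{b,i})$ are independent over $b$ and $i$. Both members
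of a pair have variance $Z>1$, and their covariance is $2-Z$. The noise
covariance matrix is then positive-definite, and the average of the two
noises in a pair has variance one. Let $W(\tau)=\sum_{j=0}^{\tau-1}f^{2j}$.

\emph{The benchmark.} Both sensors with index $b$ are within distance
$r+1$ of $k_b$. Let $\tau=\lfloor\sigma(r+1)\rfloor$. Averaging their
measurements from time $i-\tau\geq1$ and multiplying by $f^\tau$ gives
\begin{equation}\label{eq_up}
 P^\sigma_{k_b,i}\leq f^{2\tau}+W(\tau)=W(\tau+1).
\end{equation}

\emph{The lower bound.} Suppose the messages consist of $B$ numbers (in
the linear case) or $B$ bits, with $2rB\leq\delta n$. Fix $i\geq3r$ and
set $s=i-3r$. Let $\cl F$ denote all states and measurements up to time
$s$, together with any randomness used by the strategy. Let $\bq$,
$\bv_b$, $\bv_b'$, and $\by_b'$ collect, over the window $(s,i]$, the
process noise, the noises of near and far sensor $b$, and the
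measurements of far sensor $b$. Let $\bmsg$ collect the messages of the
hub at times $s+1,\ldots,s+2r$.

Later messages of the hub do not reach $k_b$ by time $i$. The estimate
at $k_b$ is therefore a function of $(\cl F,\bmsg,\by'_b)$. Measurements
taken by far sensors after time $s$ do not reach the hub by time $s+2r$.
Hence $\bmsg$ is a function of $\cl F$ and the measurements of the near
sensors in the window. The chain rule for mutual information gives
\begin{equation}\label{eq_chain}
 I(\bq;\bmsg,\by'_b\mid\cl F)\leq I(\bq;\bmsg\mid\cl F)
 +I(\bq;\by'_b\mid\cl F)+I(\bmsg;\by'_b\mid\bq,\cl F).
\end{equation}
Given $\cl F$, the near sensors observe a fixed linear function of $\bq$
in white noise of variance $Z$, and so does far sensor $b$. We can thus
choose $Z$, depending only on $(n,r,f,\delta)$, so that each of the
first two terms is at most $\delta$.

Given $(\bq,\cl F)$, the vector $\by_b'$ is equivalent to $\bv_b'$, and
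$\bmsg$ is a function of $(\bv_1,\ldots,\bv_n)$. By data processing, the
third term is at most $I_b\triangleq I(\bmsg;\bv_b\mid\bq,\cl F)$. We
claim that $I_b\leq\delta$ for some $b$.
\begin{itemize}
\item For messages of $B$ bits, the independence of the $\bv_b$ gives
$\sum_bI_b\leq2rB\log2\leq\delta n$.
\item For a linear strategy, $\bmsg$ is equivalent, given $(\bq,\cl F)$,
to the image of the white Gaussian vector $(\bv_1,\ldots,\bv_n)$ under a
deterministic orthogonal projector $T$ of rank at most $2rB$. Some
diagonal block satisfies $\Tr T_{bb}\leq\delta\leq1/2$, and then
$I_b=-\frac12\log\det(I-T_{bb})\leq\Tr T_{bb}\leq\delta$.
\end{itemize}
For this $b$, the left side of (\ref{eq_chain}) is at most $3\delta$.
Given $\cl F$, the state $\bw_i$ is a function of $\bq$ and is Gaussian
with variance $W(3r)$. Since the Gaussian distribution maximizes entropy
for a given second moment, we obtain
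\begin{equation}\label{eq_low}
 P_{k_b,i}\geq e^{-6\delta}\,W(3r).
\end{equation}
Now take $f=2$ and $\delta=1/2$. As $\sigma<3$, we can choose $r$ so
large that $e^{-3}4^{3r-\tau-1}>\Gamma$. Then (\ref{eq_up}) and
(\ref{eq_low}) give $P_{k_b,i}>\Gamma P^\sigma_{k_b,i}$. Since
$N\leq(2r+2)n$, the theorem holds with $c=\delta/(4r(r+1))$.

Finally, suppose that every link is directed toward the midpoints, and
that distances in (\ref{eq_bench}) follow the direction of the links.
The hub then never hears from the far sensors, so the same argument
applies with a window of any fixed length in place of $3r$, with $\bmsg$
comprising all messages of the hub in the window. This gives the
conclusion for every $\sigma$.

\section{Proof of Theorem \ref{thm_two}}\label{app_C}
We use the following result \cite[Lemma 1]{Cohen15}. For every subspace
$\cl V\subset\mathbb{R}^p$ of dimension at most $\nu$ and every
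$\alpha>0$, there is a diagonal matrix $\Omega$ with entries in $[0,1]$,
at most $\nu/\alpha$ of which differ from one, such that all diagonal
entries of the orthogonal projector onto $\Omega\cl V$ are at most
$\alpha$.

\emph{The network.} Fix any integer $r\geq1$ and let $n=2^h$ be large.
There are a sensor $x$ and a hub $a$ for all nonzero
$x,a\in\mathbb{F}_2^h$. Hub $a$ is joined by separate paths of length
$r$ to the sensors in $\cl U_a=\{x:a\cdot x=1\}$. Every two hubs $a\neq b$
are joined by a path of length $2r$ with midpoint $k_{ab}$. Then
$N\leq2rn^2$, $|\cl U_a|=n/2$, and $|\cl U_a\cap\cl U_b|=n/4$. The state
is a constant $\bw$ of unit variance. Sensor $x$ takes a single
measurement $\by_x=\bw+\bv_x$, at time $1$, with independent noise of
unit variance. There are no other measurements.

Consider node $k_{ab}$ at time $i=4r$, and let
$\cl U=\cl U_a\cup\cl U_b$. Since $\lfloor2\sigma r\rfloor\leq4r-1$, the
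benchmark uses all sensors in $\cl U$, so that
$P^\sigma_{k_{ab},i}\leq P\triangleq1/(1+|\cl U|)$. The estimate at
$k_{ab}$ is a linear combination of the messages sent by hubs $a$ and
$b$ up to time $3r$. Sensors outside $\cl U_a$ are at distance $3r$ from
hub $a$, so these messages of hub $a$ involve only sensors in $\cl U_a$.
Their coefficient vectors, together with the all-one vector on
$\cl U_a$, span a space $\cl V_a$ of dimension at most $\nu=3rB+1$.

The estimate can thus be written as $P\sum_{x\in\cl U}\psi(x)\by_x$,
where $\psi=\psi_a+\psi_b$, with $\psi_a\in\cl V_a$ and
$\psi_b\in\cl V_b$ extended by zero. Its error variance is
$(1-P\sum_x\psi(x))^2+P^2\sum_x\psi(x)^2$, which attains its minimum $P$
at $\psi=1$. Therefore,
\begin{equation}\label{eq_excess}
 P_{k_{ab},i}\geq P+P^2\|\psi-1\|^2_{\cl U},
\end{equation}
where the subscript indicates the coordinates over which the squares are
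summed.

\emph{Choice of the pair.} Apply the quoted result to $\cl V_a$ with
$\alpha=16\nu/n$. Let $\Omega_a$ and $T_a$ be the resulting weight
matrix and projector; at most $n/16$ weights differ from one. Let $S_b$
be the diagonal matrix with entries $(-1)^{b\cdot x}$, $x\in\cl U_a$. By
the orthogonality of characters,
\begin{equation}
 \sum_{b\in\mathbb{F}_2^h}\|T_aS_bT_a\|_F^2
 =n\sum_x[T_a]_{xx}^2\leq n\alpha\nu=16\nu^2.
\end{equation}
Hence, for each $a$, the spectral norm of $T_aS_bT_a$ exceeds $1/3$ for
at most $144\nu^2$ values of $b$. If $c$ is small and $n$ is large, then
$B\leq cN^{1/4}$ implies $288\nu^2<n-2$. We can then find distinct
nonzero $a$ and $b$ for which both $T_aS_bT_a$ and $T_bS_aT_b$ have norm
at most $1/3$.

For $u\in\Omega_a\cl V_a$, the bound $|u^TS_bu|\leq\|u\|^2/3$ implies
$\|u\|^2_{\cl U_a\cap\cl U_b}\leq2\|u\|^2_{\cl U_a\setminus\cl U_b}$.
Let $\cl C$ be the set of sensors in $\cl U_a\cap\cl U_b$ whose weights
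in $\Omega_a$ and $\Omega_b$ both equal one, so that $|\cl C|\geq n/8$.
Taking $u=\Omega_a(\psi_a-1)$, and noting that $\psi_a=\psi$ on
$\cl U_a\setminus\cl U_b$, we get
\begin{equation}
 \|\psi_a-1\|^2_{\cl C}\leq2\|\psi-1\|^2_{\cl U_a\setminus\cl U_b},
\end{equation}
and likewise with $a$ and $b$ exchanged. On $\cl C$, we have
$1=(\psi-1)-(\psi_a-1)-(\psi_b-1)$. Consequently,
\begin{equation}
 \frac n8\leq3\left(\|\psi-1\|_{\cl C}^2+\|\psi_a-1\|_{\cl C}^2
 +\|\psi_b-1\|_{\cl C}^2\right)\leq6\|\psi-1\|^2_{\cl U}.
\end{equation}
Since $nP\geq1$, substituting into (\ref{eq_excess}) gives
$P_{k_{ab},i}\geq\frac{49}{48}P$.

\section{Proof of Theorem \ref{thm_msd}}\label{app_D}
Let $\sigma=3+\varepsilon$ and $i'=\lfloor(i-1)/\sigma\rfloor+1$. We
show that
\begin{equation}\label{eq_dilate}
 P^\sigma_{k,i}\leq\sigma P^1_{k,i'},
\end{equation}
from which (\ref{eq_msd}) follows by Theorem \ref{thm_main}. Fix
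$c\in\mathbb{R}^M$. The estimator of $c^T\bw_{i'}$ that attains
$c^TP^1_{k,i'}c$ has the form $\sum_{\tau=0}^{i'-1}g_\tau^T\by_{i'-\tau}$,
where $g_\tau$ is supported on the nodes within distance $\tau$ of $k$.
Let $H$ stack the $H_k$, and set $\phi_\tau=c-H^T(g_0+\cdots+g_\tau)$.
Expanding the error in terms of the independent noises gives
\begin{equation}\label{eq_var}
 c^TP^1_{k,i'}\,c=\sum_{\tau=0}^{i'-1}
 \left(g_\tau^TRg_\tau+\phi_\tau^TQ\phi_\tau\right)
 +\phi_{i'-1}^T\Pi_0\phi_{i'-1}.
\end{equation}
For $u\in[0,1)$, set $\ell_\tau=\lfloor\sigma\tau+u\rfloor$. These lags
are distinct, with $\ell_0=0$ and
$\lfloor\sigma\tau\rfloor\leq\ell_\tau\leq i-1$. Hence the estimator
$\sum_\tau g_\tau^T\by_{i-\ell_\tau}$ of $c^T\bw_i$ uses only data that
appear in (\ref{eq_bench}). Its error variance is given by
(\ref{eq_var}), except that $\phi_\tau^TQ\phi_\tau$ is multiplied by
$\ell_{\tau+1}-\ell_\tau$ for $\tau<i'-1$, and by $i-\ell_{i'-1}$ for
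$\tau=i'-1$. Averaged over $u$, these multipliers equal $\sigma$ and
$i-\sigma(i'-1)<\sigma+1$, respectively. Since
$Q+\Pi_0\leq\sigma\Pi_0$, the averaged variance is at most $\sigma$
times (\ref{eq_var}). This proves (\ref{eq_dilate}).

For the converse, take $f=1$ in the network of Appendix \ref{app_B}. By
(\ref{eq_up}) with $\sigma=1$, we have ${\rm MSD}^\circ_{k_b}\leq r+2$
for all $b$. By (\ref{eq_low}), at every time $i\geq3r$ some midpoint
has error variance at least $3re^{-6\delta}$, and one of the midpoints
does so infinitely often. The ratio $3re^{-6\delta}/(r+2)$ exceeds
$\gamma$ when $r$ is large and $\delta$ is small.

\end{document}
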